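\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title[Duality and the pre-Bloch invariant]{Duality and the pre-Bloch invariant of decorated 3-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Falbel and Wang that duality preserves the pre-Bloch invariant of a triangulated 3-manifold decorated by flags in $\mathbb{CP}^2$. Four flags are encoded by a $4\times4$ matrix with zero diagonal and zero row and column sums, on which duality acts by transposition. Nothing is needed about the pre-Bloch group beyond its definition.
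\end{abstract}

\maketitle

\section{Introduction}

Representations of the fundamental group of a 3-manifold into $\PGL(3,\bC)$ can be constructed by placing flags of $\mathbb{CP}^2$ at the vertices of the simplices of an ideal triangulation $K$. Bergeron, Falbel and Guilloux \cite{BFG}, building on work of Fock and Goncharov \cite{FG}, described such a decoration by a set $z$ of cross-ratios. They attached to it an element $\beta(K,z)$ of the pre-Bloch group $\cP(\bC)$, which is a sum of contributions $\beta(T)$ of the tetrahedra and determines the volume of the decoration.

Exchanging points and lines turns $z$ into a dual decoration $z^*$. On representations, this corresponds to taking the inverse transpose. Falbel and Wang \cite{FW} proved that $\beta(K,z)=\beta(K,z^*)$ when all faces of $K$ are glued in pairs (see Theorem \ref{thm:main}). They derived this from an identity which expresses $\beta(T)-\beta(T^*)$ through the triple ratios of the four faces of $T$ (see Proposition \ref{prop:main}). All the difficulty lies in that identity, and our aim is to prove it more simply.

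The argument in \cite{FW} first computes the dual coordinates. It then applies the five-term relation twelve times and matches the leftover terms through eight further identities. This gives twice the required equality, and the factor $2$ is removed using the unique divisibility of $\cP(\bC)$, a deep result (see \cite{DS,S}). Some special tetrahedra have to be treated separately.

Here we scale the four vectors $x_i$ of a tetrahedron so that their sum is zero, and we do the same with its four linear forms $f_i$. The cross-ratios of $T$ are then read from the rows of the matrix $(f_i(x_j))$, and those of $T^*$ from its columns. A row and a column share an entry, so the five-term relation compares a coordinate of $T$ directly with a coordinate of $T^*$. Four such relations and two for the faces add up to the identity itself, given the elementary rule $[1/u]=-[u]$. There is no division by $2$ and there are no special cases.

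The closest later work is that of Kuessner \cite{K}. Using Cheeger--Chern--Simons classes, he gave a short proof, in every rank, that duality preserves the volume and the Chern--Simons invariant of boundary-unipotent representations. That argument concerns these numerical invariants, and gives neither the equality in $\cP(\bC)$ nor the formula for one tetrahedron. Identities of this kind can also be approached through Suslin's results on $K_3$, as Goncharov and Kislinskyi \cite{GK} do for sequences of cluster mutations. We need none of this machinery.

The results reproved below are due to Falbel and Wang, and so are the gluing arguments of Section 4. The numbers $f_i(x_j)$ are among the $a$-coordinates of \cite{FG,BFG}, and scaling four vectors to have sum zero is the classical normalization of a projective frame. Our contribution is to normalize both frames at once and to deduce Proposition \ref{prop:main} from the resulting matrix.

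Section 2 fixes the notation for the pre-Bloch group and for flags. Section 3 introduces the matrix and proves the identity for one tetrahedron. Section 4 sums this identity over a triangulation. Section 5 recovers the application to spherical CR decorations.

\section{Preliminaries}

\subsection{The pre-Bloch group and the dilogarithm}

\begin{definition}
The \emph{pre-Bloch group} $\cP(\bC)$ is the abelian group with generators $[u]$, $u\in\bC\setminus\{0,1\}$, and relations
\begin{equation}\label{five}
[u]-[v]+\Big[\frac vu\Big]=\Big[\frac{1-u^{-1}}{1-v^{-1}}\Big]-\Big[\frac{1-u}{1-v}\Big]
\end{equation}
for distinct $u,v\in\bC\setminus\{0,1\}$.
\end{definition}

We write $[1]=0$. With this notation \eqref{five} holds trivially for $u=v$, so we may use it for \emph{all} $u,v\in\bC\setminus\{0,1\}$. We also have the well-known inversion rule (see \cite{DS})
\begin{equation}\label{inv}
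[u^{-1}]=-[u],\qquad u\in\bC\setminus\{0\}.
\end{equation}
Indeed, for $u\neq1$ write $u=t^2$. Relation \eqref{five} for the pair $(t^{-1},t)$ reads $[t^2]=[t]+[-t]-[t^{-1}]-[-t^{-1}]$, and the right side changes sign when $t$ is inverted.

The Bloch--Wigner dilogarithm $D$ satisfies \eqref{five} and $D(\bar u)=-D(u)$ (see \cite[Lecture 6]{B}). It therefore induces a homomorphism $D:\cP(\bC)\to\bR$, which we use only to speak of volumes.

\subsection{Configurations of flags and duality}

Let $V$ be a complex vector space of dimension $3$. A \emph{flag} is a pair $([x],[f])\in\bP(V)\times\bP(V^*)$ with $f(x)=0$. Its \emph{dual} is the flag $([f],[x])$ of $V^*$, where $V^{**}$ is identified with $V$.

\begin{definition}
A \emph{very generic tetrahedron of flags} is an ordered quadruple of flags $T=([x_i],[f_i])_{1\le i\le4}$, taken up to projective equivalence, such that $f_i(x_j)\ne0$ for $i\ne j$, any three of the $x_i$ are linearly independent, and any three of the $f_i$ are linearly independent. Its \emph{dual} is $T^*=([f_i],[x_i])_{1\le i\le4}$.
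\end{definition}

These conditions are symmetric in the $x_i$ and the $f_i$, so $T^*$ is very generic too.

\section{Coordinates for tetrahedra of flags and duality}

\subsection{Edge and face coordinates}

We recall the coordinates of \cite{BFG}. Let $T$ be a very generic tetrahedron of flags, and let $(i,j,k,l)$ be an even permutation of $(1,2,3,4)$. The \emph{edge coordinate} $z_{ij}\in\bC\setminus\{0,1\}$ is the cross-ratio of the four distinct lines $\ker f_i$, $x_ix_j$, $x_ix_k$, $x_ix_l$ through $[x_i]$. The convention is that $(\infty,0,1,t)$ has cross-ratio $t$. The function $x\mapsto\det(x_i,x_j,x)/f_i(x)$ induces a projective coordinate on the pencil of lines through $[x_i]$, equal to $\infty$ on the first line and to $0$ on the second. Hence, as in \cite{BFG},
\begin{equation}\label{edge}
z_{ij}=\frac{f_i(x_k)\det(x_i,x_j,x_l)}{f_i(x_l)\det(x_i,x_j,x_k)}.
\end{equation}

For any distinct $i,j,k$, the \emph{face coordinate} is the triple ratio
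\[
z_{ijk}=\frac{f_i(x_j)f_j(x_k)f_k(x_i)}{f_i(x_k)f_k(x_j)f_j(x_i)}.
\]
A cyclic permutation of the indices preserves it, and a transposition inverts it. We call the oriented face $(ijk)$ \emph{positive} if $(i,j,k,l)$ is even. The four positive faces satisfy
\begin{equation}\label{product}
z_{123}\,z_{142}\,z_{134}\,z_{243}=1,
\end{equation}
because each $f_i(x_j)$ with $i\ne j$ occurs once in a numerator and once in a denominator. We write $z^*_{ij}$ and $z^*_{ijk}$ for the coordinates of $T^*$. Directly from the definition, $z^*_{ijk}=1/z_{ijk}$.

\begin{definition}
The invariant of $T$ is
\[
\beta(T)=[z_{12}]+[z_{21}]+[z_{34}]+[z_{43}]\in\cP(\bC).
\]
\end{definition}

\subsection{The matrix of a tetrahedron and duality}

The four vectors $x_i$ satisfy a nontrivial linear relation. None of its coefficients vanishes, since any three of the vectors are independent. The same is true of the $f_i$. We may therefore rescale the representatives so that
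\begin{equation}\label{normal}
x_1+x_2+x_3+x_4=0,\qquad f_1+f_2+f_3+f_4=0.
\end{equation}
Put $a_{ij}=f_i(x_j)$. The matrix $A=(a_{ij})$ has zero diagonal and nonzero entries elsewhere, and \emph{each of its rows and columns sums to zero}. The matrix of $T^*$ is the transpose of $A$.

\begin{lemma}\label{lem:matrix}
No face coordinate of $T$ equals $-1$. For each even permutation $(i,j,k,l)$ we have
\begin{equation}\label{ratios}
z_{ij}=-\frac{a_{ik}}{a_{il}},\qquad z^*_{ji}=-\frac{a_{lj}}{a_{kj}},
\end{equation}
and the quotient $q_{ij}=z^*_{ji}/z_{ij}$ satisfies
\begin{equation}\label{q}
q_{ij}=\frac{1+z_{ijk}}{1+z_{ijl}}.
\end{equation}
\end{lemma}

Formula \eqref{q} is equivalent to \cite[Proposition 3.3(2)]{FW}.

\begin{proof}
By \eqref{normal}, both $\det(x_i,x_j,x_k)$ and $\det(f_i,f_j,f_k)$, computed in dual bases, change sign when $k$ is replaced by $l$. So \eqref{edge} becomes the first formula of \eqref{ratios}. The second is the first applied to the transpose of $A$ and the even permutation $(j,i,l,k)$.

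The product of these two determinants is the principal minor of $A$ on the indices $i,j,k$. Hence all four principal $3\times3$ minors have the same value $\Delta\neq0$. As the diagonal is zero, $\Delta=a_{ij}a_{jk}a_{ki}+a_{ik}a_{kj}a_{ji}$ for all distinct $i,j,k$. Thus
\[
1+z_{ijk}=\frac{\Delta}{a_{ik}a_{kj}a_{ji}}\ne0,
\qquad\text{and so}\qquad
\frac{1+z_{ijk}}{1+z_{ijl}}=\frac{a_{il}a_{lj}}{a_{ik}a_{kj}}=q_{ij}.\qedhere
\]
\end{proof}

We can now compare $\beta(T)$ with $\beta(T^*)$.

\begin{proposition}[{\cite[Proposition 3.6]{FW}}]\label{prop:main}
For every very generic tetrahedron of flags $T$, the following holds in $\cP(\bC)$:
\[
\beta(T)-\beta(T^*)=[-z_{123}]+[-z_{142}]+[-z_{134}]+[-z_{243}].
\]
\end{proposition}

\begin{proof}
We show that both sides equal $-[q_{12}]-[q_{21}]-[q_{34}]-[q_{43}]$. Let $(i,j,k,l)$ be an even permutation.

\smallskip
\emph{The left side.} Take $u=z_{ij}$ and $v=z^*_{ji}$. Row $i$ and column $j$ of $A$ sum to zero, so \eqref{ratios} gives
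\[
1-u=-\frac{a_{ij}}{a_{il}},\quad 1-v=-\frac{a_{ij}}{a_{kj}},\quad
1-u^{-1}=-\frac{a_{ij}}{a_{ik}},\quad 1-v^{-1}=-\frac{a_{ij}}{a_{lj}}.
\]
The right side of \eqref{five} is therefore $[a_{lj}/a_{ik}]-[a_{kj}/a_{il}]$. For $ijkl=1234$, $2143$, $3412$, $4321$, relation \eqref{five} reads
\begin{align*}
[z_{12}]-[z^*_{21}]+[q_{12}]&=[a_{42}/a_{13}]-[a_{32}/a_{14}],\\
[z_{21}]-[z^*_{12}]+[q_{21}]&=[a_{31}/a_{24}]-[a_{41}/a_{23}],\\
[z_{34}]-[z^*_{43}]+[q_{34}]&=[a_{24}/a_{31}]-[a_{14}/a_{32}],\\
[z_{43}]-[z^*_{34}]+[q_{43}]&=[a_{13}/a_{42}]-[a_{23}/a_{41}].
\end{align*}
Add these equations. The terms on the right cancel in pairs by \eqref{inv}, which proves the claim for $\beta(T)-\beta(T^*)$.

\smallskip
\emph{The right side.} Take $u=-z_{ijk}$ and $v=-z_{ijl}$. These lie in $\bC\setminus\{0,1\}$ by Lemma \ref{lem:matrix}. Formula \eqref{q}, for $(i,j,k,l)$ and for $(j,i,l,k)$, gives
\[
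\frac{1-u}{1-v}=q_{ij},\qquad
\frac{1-u^{-1}}{1-v^{-1}}=\frac{1+z_{jik}}{1+z_{jil}}=\frac1{q_{ji}}.
\]
For $ijkl=1234$ and $3412$, relations \eqref{five} and \eqref{inv} thus yield
\begin{align*}
[-z_{123}]+[-z_{142}]-[z_{123}z_{142}]&=-[q_{12}]-[q_{21}],\\
[-z_{134}]+[-z_{243}]-[z_{134}z_{243}]&=-[q_{34}]-[q_{43}].
\end{align*}
Add these equations. The third terms on the left cancel by \eqref{product} and \eqref{inv}, which proves the claim for the sum over the faces.
\end{proof}

\subsection{Remark}
The first half of the proof has a geometric meaning, which is not needed in the sequel. Consider the octahedron whose vertices are the six pairs $\{i,j\}$. For $(i,j,k,l)$ even, place $a_{ij}$ on the edge going from $\{i,l\}$ to $\{i,k\}$. The sums around the eight faces are the row and column sums of $A$, so they vanish. Hence $a_{ij}=p_{ik}-p_{il}$ for six points $p_{ij}=p_{ji}$ of $\bC$. The numbers $z_{ij}$, $z^*_{ji}$ and $q_{ij}$ are then the cross-ratios of
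\[
(\infty,p_{ij},p_{ik},p_{il}),\qquad(\infty,p_{kl},p_{ik},p_{il}),\qquad(p_{ij},p_{kl},p_{ik},p_{il}).
\]
So $\beta(T)-\beta(T^*)$ is the class of a possibly degenerate ideal hyperbolic octahedron, coned from $\infty$. Our four relations cut it instead into four tetrahedra around the diagonal $p_{12}p_{34}$.

\section{Decorated triangulations, their invariant, and duality}

\subsection{Ideal triangulations and consistency relations}

An \emph{ideal triangulation} $K=\bigcup_{\nu=1}^N T_\nu$ of an oriented 3-manifold $M$ consists of finitely many oriented 3-simplices, glued along pairs of faces by orientation-reversing simplicial maps, such that the complement of the vertices retracts onto $M$. The vertices of each simplex are numbered $1,2,3,4$ in agreement with its orientation. As in the main theorem of \cite{FW}, we assume that $K$ has \emph{no free faces}: every face belongs to a glued pair, so that the boundary of $M$ comes only from the links of the vertices.

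\begin{definition}
A \emph{very generic decoration} $(K,z)$ assigns a very generic tetrahedron of flags to each $T_\nu$. It is \emph{parabolic} if it satisfies the following equations.

\emph{Face equations.} If the positive face $(ijk)$ of $T$ is glued to the positive face $(ikj)$ of $T'$, identified vertices being given the same letter, then $z_{ijk}(T)\,z_{ikj}(T')=1$.

\emph{Edge equations.} For each oriented edge $ij$ of $K$, the product of the $z_{ij}(T)$ over the simplices $T$ around this edge, counted with multiplicity, is $1$.

The \emph{dual} decoration $(K,z^*)$ is obtained by dualizing every tetrahedron of flags.
\end{definition}

\begin{proposition}[{\cite[Proposition 4.1]{FW}}]
If a very generic decoration $(K,z)$ is parabolic, then so is $(K,z^*)$.
\end{proposition}

\begin{proof}
The face equations are preserved because $z^*_{ijk}=1/z_{ijk}$. Let $S_m$, $m\in\bZ/n\bZ$, be the simplices around an oriented edge $ij$ in cyclic order, so that $S_m$ has positively ordered vertices $(i,j,k_m,k_{m+1})$. By the face equations, $z_{ijk_m}$ takes the same value $t_m$ in $S_{m-1}$ and in $S_m$. By \eqref{q},
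\[
\prod_m z^*_{ji}(S_m)=\prod_m z_{ij}(S_m)\,\prod_m\frac{1+t_m}{1+t_{m+1}}=1.\qedhere
\]
\end{proof}

\subsection{The invariant and duality}

\begin{definition}
The \emph{invariant} and the \emph{volume} of $(K,z)$ are
\[
\beta(K,z)=\sum_{\nu=1}^N\beta(T_\nu)\in\cP(\bC),\qquad \Vol(K,z)=\tfrac14D(\beta(K,z)).
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 4.2]{FW}}]\label{thm:main}
Let $K$ be an ideal triangulation, without free faces, of an oriented 3-manifold. For every very generic parabolic decoration $(K,z)$,
\[
\beta(K,z)=\beta(K,z^*)\quad\text{in }\cP(\bC).
\]
In particular, $\Vol(K,z)=\Vol(K,z^*)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:main}, $\beta(K,z)-\beta(K,z^*)$ is the sum of the terms $[-z_{ijk}(T_\nu)]$ over all positive faces of all simplices. These faces are glued in pairs. By the face equations, each pair contributes $[-t]+[-t^{-1}]$ for some $t\ne0$, and this is zero by \eqref{inv}.
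\end{proof}

\subsection{Remark}\label{rem:faces}
Only the face equations enter this proof. If free faces are allowed, the same argument shows that $\beta(K,z)-\beta(K,z^*)$ is the sum of the terms $[-z_{ijk}]$ over the free faces, taken with their positive orientation.

\section{Application to spherical CR decorations}

Let $\langle\cdot,\cdot\rangle$ be a Hermitian form of signature $(2,1)$ on $V$, linear in its first argument. A \emph{spherical CR flag} is a flag of the form $([x],[\langle\cdot,x\rangle])$, where $\langle x,x\rangle=0$. Let $\tau$ be the involution $[u]\mapsto[\bar u]$ of $\cP(\bC)$.

\begin{corollary}[{\cite[Theorem 5.2]{FW}}]
Let $K$ be as in Theorem \ref{thm:main}, and let $(K,z)$ be a very generic decoration by spherical CR flags which satisfies the face equations. Then $\beta(K,z)$ is fixed by $\tau$, and $\Vol(K,z)=0$.
\end{corollary}

\begin{proof}
In each tetrahedron, scale the $x_i$ to have sum zero. The forms $f_i=\langle\cdot,x_i\rangle$ then have sum zero as well, and the matrix $a_{ij}=\langle x_j,x_i\rangle$ is Hermitian. Its transpose is its complex conjugate, so $z^*_{ij}=\bar z_{ij}$ by \eqref{ratios}. Theorem \ref{thm:main} and Remark \ref{rem:faces} give $\beta(K,z)=\beta(K,z^*)=\tau(\beta(K,z))$. The volume vanishes because $D\circ\tau=-D$.
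\end{proof}

\end{document}
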